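\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\DeclareMathOperator{\supp}{supp}
\newcommand{\C}{{\mathbb C}}

\begin{document}
\title[The change of variables formula]{A short proof of the change of variables formula of Poletsky and Stessin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

On the unit disk the Hardy norm of an analytic function can be computed in the plane of its values, by integrating the Nevanlinna counting function. Shapiro's description of compact composition operators (\cite{Sh}) rests on this change of variables. Poletsky and Stessin (\cite{PS}) extended it to several variables. From the extension they derived a Littlewood--Paley identity on hyperconvex domains and conditions, in terms of counting functions, for boundedness and compactness of composition operators.

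Our aim is a short proof of this extension, \cite[Theorem 5.4]{PS}, which we regard as the main theorem of their paper. It concerns a holomorphic function $f$ from a domain $D\subset\C^n$ to a domain $\Omega\subset\C$, a subharmonic function $v$ on $\Omega$, and a current $T=u_0\,dd^cu_1\wedge\dots\wedge dd^cu_{n-1}$. The plurisubharmonic functions $u_j$ are locally bounded off a finite set, and $v$ is bounded near the image of that set. The theorem says that for test functions $\phi$ on $D$ and $\psi$ on $\Omega$
$$\int_D\phi\,(\psi\circ f)\,dd^c(v\circ f)\wedge T=
\frac1{2\pi}\int_\Omega N\bigl(w,\phi\,(\psi\circ f)\bigr)\,dd^cv(w),$$
where
$$N(w,\phi)=\int_D\phi\,dd^c\log|f-w|\wedge T.$$
The factor $1/2\pi$ is not displayed in \cite{PS}. It is required by the normalization of $d^c$ used there and here, as the case $n=1$, $f(z)=z$, $u_0=1$ shows.

The proof in \cite{PS} is an analysis of the level sets of $f$. The Poincar\'e--Lelong formula turns $N$ into an integral over such a set. The intersection theorem of Demailly and Forn\ae ss--Sibony is used to discard singular points and the levels through the poles. Near the remaining points $f$ is reduced to the form $\zeta_1^m$ and a Fubini theorem for currents is proved. Finally, one measure is differentiated with respect to another.

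None of these steps is needed below. Both sides of the formula are linear in $v$. They vanish when $v$ is harmonic, and for $v(\zeta)=\log|\zeta-w|$ the formula is the definition of $N$. By the Riesz theorem every $v$ is locally a superposition of such functions. The obstacle is that $T$ is not closed and $u_0$ is not smooth, so $dd^c$ cannot be moved onto the test function. We therefore remove $u_0$, prove an identity between positive measures, and then restore $u_0$ as part of a Borel integrand.

Superposition is a classical idea, and we borrow it from the one-variable formula of Stanton (\cite[Theorem 2]{ESS}), which results from integrating Jensen's formula against a Riesz measure. For smooth $v$ the identity between measures is a case of Federer's slicing formula (\cite[\S4.3]{Fe}). Related slicing formulas for closed positive currents were obtained by Ben Messaoud and El Mir (\cite{BE}). Our contribution is the observation that superposition proves the whole theorem of \cite{PS}, poles and critical values included.

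Section \ref{S:br} recalls the definitions and the two classical theorems that we quote. The proof occupies Section \ref{S:cv} and uses only the first of them, the Riesz theorem. It gives a little more than \cite{PS}: the functions $u_j$ need not be continuous, and only the poles of $u_0$ impose a condition on $v$. In Section \ref{S:nc} we recover the Littlewood--Paley identity. The description of $N$ as an integral over a level set (\cite[Proposition 5.2]{PS}) is a separate statement, which we neither use nor reprove.

\section{Background results}\label{S:br}

\subsection{Products of currents}
We set $d^c=i(\bar\partial-\partial)$, so that $dd^c\log|w|=2\pi\delta_0$ on $\C$, and $\omega=dd^c|z|^2$. The constant $-\infty$ is not counted as subharmonic or plurisubharmonic. The {\it infinite locus} $L(V)$ of a plurisubharmonic function $V$ is the complement of the largest open set where $V$ is locally bounded.

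Let $R$ be a closed positive current of bidimension $(p,p)$. Its coefficients are measures dominated by a multiple of the trace measure $|R|=R\wedge\omega^p$. We call a plurisubharmonic function $V$ {\it $R$-integrable} if $V\in L^1_{loc}(|R|)$. For such $V$ and $p\ge1$ the standard definition of the product is
$$dd^cV\wedge R=dd^c(VR)$$
(see \cite[Ch.~III]{D2}). Since $R$ is closed, this is the usual product when $V$ is smooth. In general $V$ is locally the decreasing limit of smooth plurisubharmonic functions $V_k$, and $V_kR\to VR$, so the product is again closed and positive. When $p=1$ it is the locally finite positive measure given by
\begin{equation}\label{e:def}
\int\chi\,dd^cV\wedge R=\int V\,dd^c\chi\wedge R,\qquad\chi\in C_0^\infty.
\end{equation}
The right side vanishes for every function $V$ pluriharmonic near $\supp\chi$. Products of several factors are formed from right to left.

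\subsection{Riesz decomposition}
For the following theorem see \cite[Theorem 3.7.9]{Ra}.

\begin{Theorem}\label{T:riesz}
Let $v$ be subharmonic on a domain $\Omega\subset\C$, let $\mu=dd^cv/2\pi$, and let $U\Subset\Omega$ be open. There is a harmonic function $h$ on $U$ such that for every $\zeta\in U$
$$v(\zeta)=h(\zeta)+\int_U\log|\zeta-w|\,d\mu(w).$$
\end{Theorem}

\subsection{Lelong--Jensen formula}
This formula is needed only for the application in Section \ref{S:nc}. Let $D\subset\C^n$ be hyperconvex with an exhaustion function $u$. Thus $u:D\to[-\infty,0)$ is continuous and plurisubharmonic, and $B_u(r)=\{u<r\}\Subset D$ for $r<0$. Demailly introduced the positive measures
$$\mu_{u,r}=(dd^c\max\{u,r\})^n-{\bf 1}_{D\setminus B_u(r)}(dd^cu)^n$$
and proved the following (\cite[Th\'eor\`eme 1.7]{D1}).

\begin{Theorem}\label{T:lj}
If $V\ge0$ is plurisubharmonic on $D$ and $r<0$, then
$$\mu_{u,r}(V)=\int_{B_u(r)}V(dd^cu)^n+
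\int_{B_u(r)}(r-u)\,dd^cV\wedge(dd^cu)^{n-1}.$$
\end{Theorem}

\section{The change of variables formula}\label{S:cv}

We first check that the integrals in the formula make sense. This takes two known estimates of Chern--Levine--Nirenberg type (cf.\ \cite[Ch.~III, \S\S3--4]{D2}). We include their standard proofs so that no intersection theory has to be quoted.

\begin{Lemma}\label{L:int}
Let $R$ be a closed positive current of bidimension $(p,p)$, $p\ge1$, and let $V$ be a plurisubharmonic function on an open set in $\C^n$.
\begin{enumerate}
\item[(a)] If $V$ is $R$-integrable off a finite set, then it is $R$-integrable.
\item[(b)] If $V$ is $R$-integrable and $u$ is plurisubharmonic and locally bounded, then $V$ is $(dd^cu\wedge R)$-integrable.
\end{enumerate}
\end{Lemma}

\begin{proof}
Replacing $R$ by $R\wedge\omega^{p-1}$ changes neither of the trace measures involved, so let $p=1$. Both claims are local. After translating, dilating and subtracting a constant, we may work near the closure of the unit ball $B$, with $V$ the decreasing limit of smooth plurisubharmonic functions $V_k\le0$. It suffices to prove integrability on $B'=\{|z|<1/2\}$.

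(a) We may assume that $\overline B\setminus\{0\}$ misses the finite set. Take $\chi\in C_0^\infty(B)$ with $\chi\ge0$ and $\chi=|z|^2$ on $B'$. By (\ref{e:def})
$$0\le\int_BV_k\,dd^c\chi\wedge R\le
-\int_{B'}|V_k|\,d|R|+C\int_{B\setminus B'}|V|\,d|R|,$$
where $C$ does not depend on $k$. The last integral is finite, and we let $k\to\infty$.

(b) We may assume that $-M\le u\le-1$ on $B$. Put $\rho=2M(|z|^2-1)$ and $\tilde u=\max\{u,\rho\}$. Then $\tilde u=u$ on $B'$, while $\tilde u-\rho$ is nonnegative and has compact support in $B$. Hence
$$\int_BV_k\,(dd^c\tilde u-dd^c\rho)\wedge R=
\int_B(\tilde u-\rho)\,dd^cV_k\wedge R\ge0.$$
Since $V\le V_k\le0$, it follows that
$$\int_{B'}|V_k|\,dd^cu\wedge R\le\int_B|V_k|\,dd^c\tilde u\wedge R
\le2M\int_B|V|\,d|R|,$$
and again we let $k\to\infty$.
\end{proof}

For the rest of the section $u_0,\dots,u_{n-1}$ are plurisubharmonic functions on a domain $D\subset\C^n$, and the set $P=\bigcup_jL(u_j)$ is finite. By part (a) of the lemma we can form, one factor at a time, the closed positive current
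$$S=dd^cu_1\wedge\dots\wedge dd^cu_{n-1}$$
of bidimension $(1,1)$. For $n=1$ we set $S=1$. We write $T=u_0S$ and $dd^cV\wedge T=u_0\,dd^cV\wedge S$.

\begin{Corollary}\label{C:int}
Every plurisubharmonic function $V$ on $D$ is $S$-integrable. If $L(V)\cap L(u_0)=\emptyset$, then $u_0$ is locally integrable with respect to the measure $dd^cV\wedge S$.
\end{Corollary}

\begin{proof}
The function $V$ is locally Lebesgue integrable. Applying (b) $n-1$ times, we find that it is $S$-integrable off $P$, and by (a) on all of $D$. In particular, $u_0$ is $S$-integrable. By (b) it is then $(dd^cV\wedge S)$-integrable off $L(V)$. Near each point of $L(V)$ it is bounded.
\end{proof}

Now let $f$ be a nonconstant holomorphic function from $D$ into a domain $\Omega\subset\C$. A star denotes composition with $f$, so $v^*=v\circ f$. By the corollary, for every $w\in\C$ we have a locally finite positive measure
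$$\nu_w=dd^c\log|f-w|\wedge S$$
on $D$. The next theorem is the heart of the proof.

\begin{Theorem}\label{T:sup}
Let $v$ be subharmonic on $\Omega$ and let $\mu=dd^cv/2\pi$. For every Borel function $g:D\to[0,\infty]$ the function $w\mapsto\int g\,d\nu_w$ is Borel, and
\begin{equation}\label{e:sup}
\int_Dg\,dd^cv^*\wedge S=\int_\Omega\left(\int_Dg\,d\nu_w\right)d\mu(w).
\end{equation}
\end{Theorem}

\begin{proof}
Since $f$ is open, $v^*\not\equiv-\infty$, and so $v^*$ is $S$-integrable. Take a real function $\chi\in C_0^\infty(D)$ with support $K$ and an open set $U$ with $f(K)\subset U\Subset\Omega$. By Theorem \ref{T:riesz}
\begin{equation}\label{e:r}
v^*(z)=h^*(z)+\int_U\log|f(z)-w|\,d\mu(w),\qquad z\in K.
\end{equation}
We integrate this against the real measure $\lambda=dd^c\chi\wedge S$, which is carried by $K$ and satisfies $|\lambda|\le C|S|$. The kernel $\log|f(z)-w|$ is bounded above on $K\times U$, and the measure $|\lambda|\otimes\mu$ is finite there. By (\ref{e:r}) the integral of the kernel against this measure is $\int(v^*-h^*)\,d|\lambda|>-\infty$. So Fubini's theorem applies and gives
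$$\int v^*\,d\lambda=\int h^*\,d\lambda+
\int_U\left(\int\log|f-w|\,d\lambda\right)d\mu(w).$$
The functions $h^*$ and $\log|f-w|$, $w\notin U$, are pluriharmonic near $K$, so their integrals against $\lambda$ vanish. Hence we may drop the term with $h^*$ and replace $U$ by $\Omega$. By (\ref{e:def}) the result is (\ref{e:sup}) for $g=\chi$, with an inner integral that is Borel in $w$.

The passage to Borel functions is routine. The indicator of an open set is an increasing limit of nonnegative test functions, so the theorem holds for it. Fix an open set $G\Subset D$. The Borel subsets of $G$ whose indicators satisfy the theorem form a family closed under increasing unions. It is also closed under proper differences, because $\nu_w$ and $dd^cv^*\wedge S$ are finite on $G$. By Dynkin's lemma it contains all Borel subsets of $G$. Linearity and monotone convergence give the general case.
\end{proof}

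The theorem of Poletsky and Stessin is obtained by a choice of $g$.

\begin{Theorem}\label{T:main}
Let $f:D\to\Omega$ be holomorphic, where $D\subset\C^n$ and $\Omega\subset\C$ are domains. Let $T=u_0\,dd^cu_1\wedge\dots\wedge dd^cu_{n-1}$, where each $u_j$ is plurisubharmonic on $D$ and each $L(u_j)$ is finite. Let $v$ be subharmonic on $\Omega$, with $v^*\not\equiv-\infty$ and $f(L(u_0))\cap L(v)=\emptyset$. Then for all $\phi\in C_0^\infty(D)$ and $\psi\in C_0^\infty(\Omega)$
$$\int_D\phi\psi^*\,dd^cv^*\wedge T=
\frac1{2\pi}\int_\Omega N(w,\phi\psi^*)\,dd^cv(w),$$
and both integrals converge absolutely.
\end{Theorem}

\begin{proof}
If $f$ is constant, both sides are zero, because $dd^cv$ has no atom at a point where $v$ is finite. Otherwise put $g=\phi\psi^*u_0$. The set $L(v^*)\subset f^{-1}(L(v))$ misses $L(u_0)$, so $g$ is integrable with respect to $dd^cv^*\wedge S$ by Corollary \ref{C:int}. By (\ref{e:sup}) for $|g|$, the integral $\int g\,d\nu_w=N(w,\phi\psi^*)$ converges absolutely for $\mu$-almost all $w$ and is $\mu$-integrable. It remains to apply (\ref{e:sup}) to the positive and negative parts of $\operatorname{Re}g$ and $\operatorname{Im}g$.
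\end{proof}

The condition $v^*\not\equiv-\infty$ only says that $dd^cv^*$ exists. It is automatic when $f$ is nonconstant.

\medskip
\noindent{\bf Remark.} In \cite{PS}, where the $u_j$ are continuous, the factor $dd^cV$ is written on either side of $T$. The order does not matter. This is clear for smooth $V$. In general, take a test function $\chi$ that is constant near each point of $P$, and smooth plurisubharmonic functions $V_k$ decreasing to $V$ near $\supp\chi$. For $n\ge2$ we have
$$\int V_k\,dd^c\chi\wedge S=
\int u_1\,dd^c\chi\wedge dd^cu_2\wedge\dots\wedge dd^cu_{n-1}\wedge dd^cV_k.$$
Both sides converge to the same expressions with $V$ in place of $V_k$. On the left this is dominated convergence. On the right, the $u_j$ are finite and continuous near $\supp dd^c\chi$, and multiplication by a continuous function preserves weak convergence of positive currents. Since such $\chi$ determine a measure, $dd^cV\wedge S=dd^cu_1\wedge\dots\wedge dd^cu_{n-1}\wedge dd^cV$.

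\section{Nevanlinna counting functions}\label{S:nc}

Since Theorem \ref{T:sup} admits Borel weights, the norm formulas of \cite{PS} follow from it directly. Let $D$ be hyperconvex with an exhaustion function $u$ for which $L(u)$ is finite. The norms of a plurisubharmonic function $V\ge0$ are defined in \cite{PS} by
$$\|V\|_{u,-1}=\lim_{r\to0^-}\mu_{u,r}(V),\qquad
\|V\|_{u,\alpha}=\int_{-\infty}^0|r|^\alpha e^r\mu_{u,r}(V)\,dr,\quad\alpha>-1.$$
The Hardy ($\alpha=-1$) and Bergman norms of a holomorphic function are given by $\|f\|^p_{A^p_{u,\alpha}}=\||f|^p\|_{u,\alpha}$, $p>0$. Put $\sigma_{-1}(t)=1$, $\gamma_{-1}(t)=-t$, and for $\alpha>-1$
$$\sigma_\alpha(t)=\int_t^0|r|^\alpha e^r\,dr,\qquad
\gamma_\alpha(t)=\int_t^0|r|^\alpha e^r(r-t)\,dr.$$
The counting function of order $\alpha$ of a nonconstant $f$ is
$$N_{f,\alpha}(w)=\int_D\gamma_\alpha(u)\,dd^c\log|f-w|\wedge(dd^cu)^{n-1}.$$
In this notation Stanton's formula takes the following form.

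\begin{Theorem}\label{T:lp}
Let $f:D\to\Omega$ be holomorphic and nonconstant, let $v\ge0$ be subharmonic on $\Omega$, and let $\alpha\ge-1$. Then, as an equality in $[0,\infty]$,
$$\|v^*\|_{u,\alpha}=\int_D\sigma_\alpha(u)\,v^*(dd^cu)^n+
\frac1{2\pi}\int_\Omega N_{f,\alpha}\,dd^cv.$$
\end{Theorem}

\begin{proof}
Apply Theorem \ref{T:lj} to $V=v^*$. If $\alpha=-1$, let $r\to0^-$, and otherwise integrate against $|r|^\alpha e^r\,dr$. All integrands are nonnegative, so monotone convergence or Tonelli's theorem gives
$$\|v^*\|_{u,\alpha}=\int_D\sigma_\alpha(u)\,v^*(dd^cu)^n+
\int_D\gamma_\alpha(u)\,dd^cv^*\wedge(dd^cu)^{n-1}.$$
Now use (\ref{e:sup}) with $S=(dd^cu)^{n-1}$ and $g=\gamma_\alpha(u)$.
\end{proof}

For $\Omega=\C$ and $v(w)=|w|^p$ this is the Littlewood--Paley identity \cite[Theorem 6.2]{PS}. When $\Omega$ is the unit disk and $v=|h|^p$ with $h$ holomorphic, it is the formula for the norm of the composition $h\circ f$ in \cite[Theorem 9.2]{PS}.

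\end{document}
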